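# A short proof of the Hasegawa–Mima limit of the magnetized Euler–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butori, Flandoli and Tahraoui proved that the magnetized pressureless Euler–Boltzmann system converges to the Hasegawa–Mima equation for ill-prepared data in $H^s(\mathbb R^2)$, $s>2$. We give a simpler proof of their full theorem, including the uniform lifespan. An $O(\varepsilon)$ correction of the generalized vorticity satisfies an exact balance law that already has the form of the limit equation. The limit can then be taken term by term, with no analysis of the interaction of fast waves.

## 1. The theorem

All function spaces are on $\mathbb R^2$. We write $v^\perp=(v_2,-v_1)$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The $L^p$ norm is $\|\cdot\|_p$, and $\|f\|_{H^\sigma}=\|\langle\xi\rangle^\sigma\hat f\|_2$ with the unitary Fourier transform.

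For $0<\varepsilon\le\varepsilon_0\le1$, the potential and velocity $U_\varepsilon=(\phi_\varepsilon,u_\varepsilon)$ solve

$$
\begin{aligned}
&\partial_t\phi_\varepsilon+u_\varepsilon\cdot\nabla\phi_\varepsilon+\varepsilon^{-1}\operatorname{div}u_\varepsilon+u_\varepsilon\cdot g_\varepsilon=0,\\
&\partial_tu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon+\varepsilon^{-1}(\nabla\phi_\varepsilon-u_\varepsilon^\perp)=0,
\qquad U_\varepsilon(0)=(\phi_0,u_0).
\end{aligned}\tag{1}
$$

When $g_\varepsilon=\varepsilon^{-1}\nabla\log n_0^\varepsilon$, this is the Euler–Boltzmann system with ion density $n_0^\varepsilon e^{\varepsilon\phi_\varepsilon}$, in the form used in the main theorem of [1].

Fix a real number $s>2$ and data $(\phi_0,u_0)\in H^s$, with norm $y_0$. We assume that the time-independent vector fields $g_\varepsilon$ satisfy

$$
g_\varepsilon\in H^s,\qquad
\|g_\varepsilon\|_\infty+\|(-\Delta)^{s/2}g_\varepsilon\|_2\le K,\qquad
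g_\varepsilon\to g\ \text{ in }L^2_{\rm loc}.\tag{2}
$$

In particular $\|g\|_\infty\le K$.

**Theorem.**

**(a)** *There is a constant $M>0$, depending only on $s$, with the following property. Put*
$$T_*=\frac{2}{MK}\log\Big(1+\frac K{y_0}\Big),$$
*read as $2/(My_0)$ if $K=0$ and as $\infty$ if $y_0=0$. Then (1) has a unique solution in $C([0,T_*);H^s)\cap C^1([0,T_*);H^{s-1})$, and for every $T<T_*$,*
$$\sup_{\varepsilon}\ \sup_{0\le t\le T}\|U_\varepsilon(t)\|_{H^s}<\infty.\tag{3}$$

**(b)** *Let $0<T<T_*$. More generally, let $[0,T]$ be any interval on which the solutions exist and satisfy (3). Then the Hasegawa–Mima problem*
$$
\begin{aligned}
&\partial_t(\phi-\Delta\phi)+\nabla^\perp\phi\cdot\nabla\Delta\phi-\nabla^\perp\phi\cdot g=0,\\
&(\phi-\Delta\phi)|_{t=0}=\phi_0+\nabla^\perp\cdot u_0
\end{aligned}\tag{HM}
$$
*has a unique solution $\phi\in L^\infty(0,T;H^{s+1})\cap C_w([0,T];H^{s+1})$. As $\varepsilon\to0$,*
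$$
\phi_\varepsilon\overset{*}{\rightharpoonup}\phi,\qquad
u_\varepsilon\overset{*}{\rightharpoonup}-\nabla^\perp\phi
\qquad\text{in }L^\infty(0,T;H^s),
$$
*and, for every $\delta>0$,*
$$
q_\varepsilon:=\phi_\varepsilon+\nabla^\perp\cdot u_\varepsilon\longrightarrow\phi-\Delta\phi
\qquad\text{in }C([0,T];H^{s-1-\delta}_{\rm loc}).
$$

Part (b) contains the main theorem of [1] (Theorem 9), and part (a) is the uniform estimate on which it rests (Theorem 7). Since (b) holds on every interval where (3) holds, no part of the time range in [1] is lost through the choice of $M$.

## 2. Previous work and what is new

The theorem is due to Butori, Flandoli and Tahraoui [1], under the further assumptions that the $g_\varepsilon$ are gradients and converge in $H^s_{\rm loc}$. Theirs is the only proof we know.

The closely related quasi-geostrophic limit of rotating fluids has been treated for ill-prepared data by fast-wave averaging (Embid and Majda [4]), by time averaging (Cheng [2]), and by Strichartz estimates (Nečasová and Tang [10]; Fujii, Li and Mu [6]). Duchêne, Duran and Msheik [3] allow a variable background and prove convergence for well-prepared data.

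The difficulty with ill-prepared data is that $U_\varepsilon$ contains waves of frequency $1/\varepsilon$, whose products could survive in the limit. The proof in [1] works with the equation

$$
\partial_tq_\varepsilon+u_\varepsilon\cdot\nabla q_\varepsilon+(\nabla^\perp\cdot u_\varepsilon)\operatorname{div}u_\varepsilon+u_\varepsilon\cdot g_\varepsilon=0 .
$$

Its third term is a product of two sequences known only to converge weakly. It is handled by a separate argument, based on a second, quadratic balance law for $|\nabla^\perp\cdot u_\varepsilon|^2$.

We keep the general scheme of a uniform bound, compactness and uniqueness, and simplify it in three ways.

1. **The defect term never appears.** We replace $q_\varepsilon$ by
$$\theta_\varepsilon=\frac{e^{\varepsilon\phi_\varepsilon}-1}{\varepsilon}+\nabla^\perp\cdot u_\varepsilon .$$
Its equation (Lemma 1) gives both the compactness and the limit equation. Each nonlinear term is $u_\varepsilon$ times a strongly convergent factor. We need neither the quadratic balance law nor the limit of any product containing $\operatorname{div}u_\varepsilon$. This identity and a single extraction of a subsequence replace the six lemmas of [1, §4].

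2. **The uniform bound needs no Kato–Ponce theory.** The proof in [1] uses the Kato–Ponce commutator estimate, the fractional Leibniz rule and an approximation by smoother data. We use Young's inequality and a splitting of $g_\varepsilon$ into low and high frequencies. A bounded Fourier weight makes the computation valid for the $H^s$ solution itself.

3. **Uniqueness is an $L^2$ transport estimate.** It needs no cancellation in the drift term, so $g$ need not be a gradient.

The ingredients have classical origins. Combining the conservation laws for mass and absolute vorticity is the basis of potential vorticity in shallow-water theory. Compactness of the difference between vorticity and density fluctuation has been used for rotating fluids, for example by Fanelli and Gallagher [5]. The cancellation of the singular terms in the energy estimate goes back to Klainerman and Majda [8] and is also used in [1]. The Fourier and uniqueness estimates are of standard type. Our contribution is the resulting proof.

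Besides textbook facts on Sobolev spaces and compactness, we quote only the classical local existence theorem for symmetric hyperbolic systems. It is stated in Section 5. As in [1], it is applied at fixed $\varepsilon$ and supplies no uniformity.

## 3. The balance law

Since $s>2$, the solutions of (1) considered here are $C^1$ in $(t,x)$.

**Lemma 1.** *In the sense of distributions,*
$$
\partial_t\theta_\varepsilon+\operatorname{div}(\theta_\varepsilon u_\varepsilon)+e^{\varepsilon\phi_\varepsilon}g_\varepsilon\cdot u_\varepsilon=0.\tag{4}
$$

*Proof.* Drop the index on the unknowns, and write $\theta=a+b$ with
$$a=\varepsilon^{-1}e^{\varepsilon\phi},\qquad b=\nabla^\perp\cdot u-\varepsilon^{-1}.$$
The first equation of (1), multiplied by $e^{\varepsilon\phi}$, is
$$\partial_ta+\operatorname{div}(au)+e^{\varepsilon\phi}g_\varepsilon\cdot u=0 .$$
Since $u\cdot\nabla u=\frac12\nabla|u|^2+(\nabla^\perp\cdot u)u^\perp$, the second equation is
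$$\partial_tu+b\,u^\perp+\nabla\big(\tfrac12|u|^2+\varepsilon^{-1}\phi\big)=0 .$$
The operator $\nabla^\perp\cdot{}$ annihilates gradients, and $\nabla^\perp\cdot v^\perp=\operatorname{div}v$. Applying it gives $\partial_tb+\operatorname{div}(bu)=0$. Add the equations for $a$ and $b$. ∎

The limit equation has the same form. Indeed, $\operatorname{div}\nabla^\perp\phi=0$ and $\nabla^\perp\phi\cdot\nabla\phi=0$, so the equation in (HM) is

$$
\partial_tq+\operatorname{div}(qu)+g\cdot u=0,\qquad q=\phi-\Delta\phi,\qquad u=-\nabla^\perp\phi.\tag{5}
$$

## 4. Convergence: proof of (b)

Assume (3). In this section all bounds are uniform in $\varepsilon$ and $t\in[0,T]$.

**Compactness.** Since $H^s$ is an algebra, the exponential series gives
$$
\|e^{\varepsilon\phi_\varepsilon}-1\|_{H^s}\le C\varepsilon,\qquad
\|\theta_\varepsilon-q_\varepsilon\|_{H^s}=\Big\|\sum_{k\ge2}\frac{\varepsilon^{k-1}\phi_\varepsilon^k}{k!}\Big\|_{H^s}\le C\varepsilon.\tag{6}
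$$
Thus $\theta_\varepsilon$ is bounded in $H^{s-1}\subset H^1$. Also $u_\varepsilon$ is bounded in $L^2\cap W^{1,\infty}$, so (4) bounds $\partial_t\theta_\varepsilon$ in $L^2$.

Take any sequence $\varepsilon\to0$. Apply the Rellich and Arzelà–Ascoli theorems to $\theta_\varepsilon$ on an increasing sequence of balls, and the Banach–Alaoglu theorem to $U_\varepsilon$. Along a diagonal subsequence,
$$
\theta_\varepsilon\to q\ \text{ in }C([0,T];L^2_{\rm loc}),\qquad
(\phi_\varepsilon,u_\varepsilon)\overset{*}{\rightharpoonup}(\phi,u)\ \text{ in }L^\infty(0,T;H^s).
$$
By (6), also $q_\varepsilon\to q$ in $C([0,T];L^2_{\rm loc})$. Hence $q=\phi+\nabla^\perp\cdot u$ and $q(0)=\phi_0+\nabla^\perp\cdot u_0$.

**The limit equation.** Both $u_\varepsilon$ and $u_\varepsilon\cdot\nabla u_\varepsilon$ are bounded in $L^2$. Therefore, in distributions,
$$u_\varepsilon^\perp-\nabla\phi_\varepsilon=\varepsilon(\partial_tu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon)\to0 .$$
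So $u=-\nabla^\perp\phi$ and $q=\phi-\Delta\phi$.

In $L^2_{\rm loc}([0,T]\times\mathbb R^2)$ we have $\theta_\varepsilon\to q$ and $e^{\varepsilon\phi_\varepsilon}g_\varepsilon\to g$ strongly, the latter by (2) and (6), while $u_\varepsilon\rightharpoonup u$ weakly. Hence (4) converges term by term to (5).

**Regularity and strong convergence.** By weak lower semicontinuity of the norm, $q(t)$ is bounded in $H^{s-1}$ for all $t\in[0,T]$. As $q$ is continuous in $L^2_{\rm loc}$, it is weakly continuous in $H^{s-1}$. Thus $\phi=(1-\Delta)^{-1}q$ solves (HM) in the stated class.

For $\chi\in C_c^\infty$ and $0<\delta\le s-1$, interpolation between $L^2$ and $H^{s-1}$ gives
$$
\sup_t\|\chi(q_\varepsilon-q)\|_{H^{s-1-\delta}}\le C_\chi\sup_t\|\chi(q_\varepsilon-q)\|_2^{\delta/(s-1)}\to0 .
$$
Convergence for larger $\delta$ follows.

**Uniqueness.** Let $(\phi,q,u)$ and $(\tilde\phi,\tilde q,\tilde u)$ solve (5) in the stated class, with the same initial value. Put
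$$r=q-\tilde q,\qquad w=u-\tilde u=-\nabla^\perp(1-\Delta)^{-1}r .$$
Then $r\in L^\infty(0,T;H^1)$, $\|w\|_{H^1}\le\|r\|_2$, and
$$\partial_tr+u\cdot\nabla r=-w\cdot(\nabla\tilde q+g).$$
Since $s>2$, there is $p\in(2,\infty)$ with $H^{s-2}\subset L^p$. In two dimensions $H^1\subset L^{2p/(p-2)}$. Hölder's inequality therefore gives
$$
\|w\cdot(\nabla\tilde q+g)\|_2\le\|w\|_{2p/(p-2)}\|\nabla\tilde q\|_p+K\|w\|_2\le C\|r\|_2 .
$$
In particular $\partial_tr\in L^\infty(0,T;L^2)$, and we may test the equation with $r$. Since $\operatorname{div}u=0$, we obtain $\frac{d}{dt}\|r\|_2^2\le C\|r\|_2^2$. As $r(0)=0$, Gronwall's inequality gives $r=0$, and so $\phi=\tilde\phi$.

Every sequence $\varepsilon\to0$ thus has a subsequence converging, in all the stated senses, to the same limit. Hence the whole family converges. ∎

## 5. The uniform bound: proof of (a)

For $N\ge1$, let $J$ be the Fourier multiplier with bounded symbol $m(\xi)=\min(\langle\xi\rangle^s,N)$. Then $\|Jf\|_2$ increases to $\|f\|_{H^s}$ as $N\to\infty$.

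**Lemma 2.** *With $C$ depending only on $s$,*
$$
\|J(fh)-fJh\|_2\le C\|f\|_{H^s}\|h\|_{H^{s-1}},\qquad
\|fg_\varepsilon\|_{H^s}\le CK\|f\|_{H^s}.
$$

*Proof.* By the mean value theorem,
$$
|m(\xi)-m(\eta)|\le\big|\langle\xi\rangle^s-\langle\eta\rangle^s\big|
\le C\big(\langle\xi-\eta\rangle^s+\langle\xi-\eta\rangle\langle\eta\rangle^{s-1}\big).
$$
So the Fourier transform of $J(fh)-fJh$ is bounded pointwise by a constant times
$$
\big(\langle\cdot\rangle^s|\hat f|\big)*|\hat h|+\big(\langle\cdot\rangle|\hat f|\big)*\big(\langle\cdot\rangle^{s-1}|\hat h|\big).
$$
Since $s-1>1$, the Cauchy–Schwarz inequality gives $\|\hat h\|_1\le C\|h\|_{H^{s-1}}$ and $\|\langle\cdot\rangle\hat f\|_1\le C\|f\|_{H^s}$. Young's convolution inequality proves the first bound.

For the second, fix a Schwartz function $\kappa$ such that convolution with $\kappa$ has symbol $1$ near the origin. By (2), $\|g_\varepsilon-\kappa*g_\varepsilon\|_{H^s}\le CK$, and the algebra property handles this part. The remaining part satisfies
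$$\|\partial^\alpha(\kappa*g_\varepsilon)\|_\infty\le K\|\partial^\alpha\kappa\|_1\qquad\text{for every }\alpha.$$
By the ordinary Leibniz rule, multiplication by $\kappa*g_\varepsilon$ has norm at most $CK$ on $L^2$ and on $H^{\lceil s\rceil}$. By interpolation, the same holds on $H^s$. ∎

We use the following classical result (Kato [7]; see also [9, Chapter 7]).

> **Local existence.** Let $A_1,A_2$ be smooth maps from $\mathbb R^n$ to the real symmetric $n\times n$ matrices, and let $F:\mathbb R^n\to\mathbb R^n$ be smooth with $F(0)=0$. For data in $H^s(\mathbb R^2)$, $s>2$, the system $\partial_tW+\sum_jA_j(W)\partial_jW=F(W)$ has a unique maximal solution in $C([0,\tau);H^s)\cap C^1([0,\tau);H^{s-1})$. If $\tau<\infty$, then $\|W(t)\|_{H^s}$ is unbounded as $t\uparrow\tau$.

Fix $\varepsilon$ and write $U=(\phi,u)$ for $U_\varepsilon$. System (1) reads
$$
\partial_tU+u\cdot\nabla U+\varepsilon^{-1}LU+(u\cdot g_\varepsilon,0)=0,\qquad
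LU=(\operatorname{div}u,\ \nabla\phi-u^\perp).
$$
Its first-order part is symmetric. Adjoining $g_\varepsilon\in H^s$ as an unknown, with equation $\partial_tg_\varepsilon=0$, puts it in the form above. Let $[0,\tau)$ be the maximal interval of existence, and put $y(t)=\|U(t)\|_{H^s}$.

If $y_0=0$, then $U=0$. The case $K=0$ follows from the case $K>0$ by letting $K\downarrow0$. So assume $y_0,K>0$.

Since $m$ is bounded, $JU$ is $C^1$ in time with values in $L^2$, and continuous with values in $H^1$. The multiplier $J$ commutes with $L$. Integration by parts and $v^\perp\cdot v=0$ give $\int LV\cdot V=0$ for all $V\in H^1$. So the singular term drops out when we apply $J$ to the system and test with $JU$:
$$
\begin{aligned}
\frac d{dt}\|JU\|_2^2
={}&\int(\operatorname{div}u)\,|JU|^2
-2\int\big(J(u\cdot\nabla U)-u\cdot\nabla JU\big)\cdot JU\\
&-2\int J(u\cdot g_\varepsilon)\,J\phi .
\end{aligned}
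$$
By Lemma 2 and the bound $\|\operatorname{div}u\|_\infty\le Cy$, the right side is at most $M(y+K)y^2$, where $M$ depends only on $s$. Integrate in time and let $N\to\infty$:
$$
y(t)^2\le z(t)^2:=y_0^2+M\int_0^t(y+K)\,y^2\,dt' .
$$
The positive $C^1$ function $z$ satisfies $z'\le\frac M2z(z+K)$, that is,
$$\frac d{dt}\log\Big(1+\frac Kz\Big)\ge-\frac{MK}2 .$$
Integrating, and using the definition of $T_*$, we find
$$
y(t)\le z(t)\le\frac{K}{e^{MK(T_*-t)/2}-1}\qquad\text{for }0\le t<\min(\tau,T_*).
$$
This rules out $\tau<T_*$. The bound does not depend on $\varepsilon$, so (3) follows. This completes the proof of the theorem. ∎

## References

[1] F. Butori, F. Flandoli, Y. Tahraoui, *Hasegawa-Mima equation as limit of a magnetized pressureless Euler-Boltzmann system*, arXiv:2610.30788 (2026).

[2] B. Cheng, *Singular limits and convergence rates of compressible Euler and rotating shallow water equations*, SIAM J. Math. Anal. 44 (2012), 1050–1076.

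[3] V. Duchêne, A. Duran, K. Msheik, *Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems*, arXiv:2606.01913 (2026).

[4] P. F. Embid, A. J. Majda, *Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity*, Comm. Partial Differential Equations 21 (1996), 619–658.

[5] F. Fanelli, I. Gallagher, *Asymptotics of fast rotating density-dependent incompressible fluids in two space dimensions*, arXiv:1707.00321 (2017).

[6] M. Fujii, Y. Li, P. Mu, *Incompressible and fast rotation limits for 3D compressible rotating Euler system with general initial data*, arXiv:2504.17290 (2025).

[7] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[8] S. Klainerman, A. Majda, *Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids*, Comm. Pure Appl. Math. 34 (1981), 481–524.

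[9] G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems*, Edizioni della Normale, Pisa, 2008.

[10] Š. Nečasová, T. Tang, *On a singular limit for the compressible rotating Euler system*, arXiv:1910.00816 (2019).
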